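# The quantum Jacobi–Trudi conjecture in types C and D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleber proposed that simple modules over orthogonal and symplectic quantum affine algebras obey the Jacobi–Trudi formula of type A. Nakai and Nakanishi formulated a precise conjecture of this kind for $q$-characters, which is known in types A and B. We prove it in the remaining types C and D. We also decompose the Jacobi–Trudi determinant of every skew shape into simple characters and give an exact irreducibility criterion. The criterion shows that the expected irreducibility for connected shapes fails in every rank. Finally, we obtain Pfaffian formulas for the $q$-characters of all minimal affinizations of type C, and of those of type D supported on at most one spin node.

## 1. Introduction

Kleber [Kl] classified the positive embeddings of Schur functions into the character rings of types B, C and D. He proposed that the two Lie-theoretic embeddings exist because simple $U_q(\hat{\mathfrak g})$-modules satisfy type A relations. The conjecture below expresses this in the Grothendieck ring of $U_q(\hat{\mathfrak g})$ itself.

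### The conjecture

Let $q$ be generic and let $\mathfrak g$ be of type $C_n$ ($n\ge2$) or $D_n$ ($n\ge4$). Put
$$\kappa=n+1\ \text{ in type C},\qquad \kappa=n-1\ \text{ in type D}.$$
Write $Y_{i,u}$ for the $q$-character variable $Y_{i,q^u}$, and $L(m)$ for the $q$-character of the simple module with highest monomial $m$.

Put $\hat Y_{0,u}=1$ and $\hat Y_{i,u}=Y_{i,u}$ for $0<i<\kappa$. In type D also put $\hat Y_{\kappa,u}=Y_{n-1,u}Y_{n,u}$. For $1\le i\le\min(n,\kappa)$ let
$$z_{i,u}=\frac{\hat Y_{i,u+i-1}}{\hat Y_{i-1,u+i}},\qquad z_{\bar i,u}=\frac{\hat Y_{i-1,u+2\kappa-i}}{\hat Y_{i,u+2\kappa-i+1}}.$$
In type D let $z_{n,u}=Y_{n,u+n-2}/Y_{n-1,u+n}$ and $z_{\bar n,u}=Y_{n-1,u+n-2}/Y_{n,u+n}$. With the rule $Xz_{i,u}=z_{i,u-2}X$, define
$$\sum_l e_{l,u}X^l=(1+z_{1,u}X)\cdots(1+z_{n,u}X)\;Z\;(1+z_{\bar n,u}X)\cdots(1+z_{\bar1,u}X),\tag{1}$$
where $Z=1-z_{n,u}Xz_{\bar n,u}X$ in type C and $Z=(1-z_{\bar n,u}Xz_{n,u}X)^{-1}$ in type D. The *Jacobi–Trudi determinant* of a skew shape is
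$$\chi_{\lambda/\mu}=\det\big(e_{\lambda'_i-\mu'_j-i+j,\;u-2(\mu'_j-j+1)}\big)_{1\le i,j\le\lambda_1}.$$
Changing $u$ only shifts spectral parameters.

The *depth* of $\lambda/\mu$ is the length of its longest column. If the depth is at most $n$, let $V(\lambda/\mu)$ be the simple module with highest monomial $\prod_{(i,j)\in\lambda/\mu}z_{i-\mu'_j,\,u+2(j-i)}$.

**Conjecture** (Nakai–Nakanishi [NN1, Conjecture 2.2]). *If the depth is at most $n$, then $\chi_{\lambda/\mu}$ is the $q$-character of a module having $V(\lambda/\mu)$ as a subquotient. If moreover $\mu=\emptyset$, and in type D the depth is at most $n-1$, then this module is $V(\lambda)$.*

They further expected irreducibility for all connected skew shapes within the same depth bounds [NN1, NN2, NN3].

### Previous results

The type A analogue is classical. Type B was proved by Hernandez [H] for minimal affinizations and by Mukhin–Young [MY] for skew shapes. In types C and D the following was known.

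- The conjecture holds for rectangles of depth less than $n$ in type C and less than $n-1$ in type D. This follows from the T-system theorems of Nakajima and Hernandez; see [NN3, §1].
- For straight shapes within those depth bounds, it holds for ordinary $U_q(\mathfrak g)$-characters, by Naoi [Nao] and Sam [S]. This solves Problem 2 of [Kl] as stated there.
- The determinant $\chi_{\lambda/\mu}$ has nonnegative coefficients as a Laurent polynomial [NN2, NN3].

There are also Kazhdan–Lusztig algorithms for individual simple $q$-characters, due to Nakajima [Nak] in type D and established by Fujita–Qin [FQ] in type C. To my knowledge, both assertions of the conjecture remained open.

### Results

The *content* of a box $(i,j)$ is $j-i$. Call $\lambda/\mu$ **resonant** if there are partitions $\mu\subsetneq\mu^+\subseteq\lambda^-\subsetneq\lambda$ such that $\mu^+/\mu$ and $\lambda/\lambda^-$ are border strips, and the contents of the first are the contents of the second increased by $\kappa$.

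**Theorem A.**

1. *Suppose that the depth is at most $n+1$ (type C), or that $\lambda'_{j+1}-\mu'_j\le n$ for all $j$ (type D). Then $\chi_{\lambda/\mu}$ is a sum, possibly empty, of distinct simple $q$-characters. If the depth is at most $n$, one of them is that of $V(\lambda/\mu)$.*
2. *Suppose that the depth is at most $n$ (type C) or $n-1$ (type D). Then $\chi_{\lambda/\mu}=\chi_q(V(\lambda/\mu))$ if and only if $\lambda/\mu$ is not resonant.*
3. *The Nakai–Nakanishi conjecture holds in types C and D.*

The connected shape $(2,2,1^{\kappa-2})/(1)$ is resonant: use the boxes $(1,2)$ and $(\kappa,1)$. So the further expectation about connected shapes is false for every $n$.

Theorem A follows from a decomposition formula for all skew shapes, Theorem B. The Pfaffian formulas are Theorem C. Both are stated in §2.

The main idea is that $\chi_{\lambda/\mu}$ is a Plücker coordinate on an orthogonal Grassmannian, whose expansion in the dual canonical basis can be computed exactly. In large rank, that basis consists of simple modules by [HL, KO]. To return to the given rank we use the rank-raising and freezing idea of Fujita and Qin [FQ].

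## 2. The decomposition theorem

### The matrix E

Put $d_0=1$ in type C and $d_0=0$ in type D. For integers $a,b$ define
$$E(a,b)=e_{\kappa+a-b,\;2a+\kappa-1},\qquad y(a,b)=\hat Y_{\kappa+a-b,\;a+b},$$
the latter for $d_0\le b-a\le\kappa$. Then $E(a,b)=1$ for $b-a=\kappa$ and $E(a,b)=0$ for $b-a>\kappa$. For $0<b-a<\kappa$ we have $E(a,b)=L(y(a,b))$, by the known formulas for fundamental $q$-characters [KS, KOSY, CM].

In type D let $(y_+(a),y_-(a))$ be $(Y_{n,2a},Y_{n-1,2a})$ for even $a$, and the reverse for odd $a$. Put $s_\pm(a)=L(y_\pm(a))$.

Given $\lambda/\mu$, put $r=\lambda_1$, choose an integer $c$, and set
$$a_j=c+j-\mu'_j,\qquad b_j=c+j-\lambda'_j+\kappa\qquad(1\le j\le r).\tag{2}$$
Let $A=\{a_1<\dots<a_r\}$ and $B=\{b_1<\dots<b_r\}$. For $u=2c+\kappa+1$ we have
$$\chi_{\lambda/\mu}=\det E_{A,B},$$
and column $j$ of the shape has length $\kappa-(b_j-a_j)$.

The following identities appear in other notation in [KOSY] and [TK].

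**Lemma 1.** *In type C, $E(a,b)+E(b,a)=0$. In type D,*
$$E(a,b)+E(b,a)=s_+(a)s_-(b)+s_-(a)s_+(b).$$

*Proof.* For $d_0\le d\le\kappa$, delete $\kappa-d$ factors at each end of (1) and take $u=2a+2d-\kappa-1$. Let $M_d(a,b)$ be the coefficient of $X^{d+a-b}$, divided by $y(b,b+d)$. Thus $M_\kappa=E$.

In passing from $d$ to $d+1$ we restore two factors. Their variables are
$$\frac{y(a,a+d)}{y(a,a+d+1)}\quad\text{and}\quad\frac{y(b,b+d+1)}{y(b+1,b+d+1)}.$$
Expanding them gives $M_{d+1}=G_dM_dG_d^{T}$, where the only nonzero entries of $G_d$ are $G_d(a,a)=y(a,a+d)/y(a,a+d+1)$ and $G_d(a,a+1)=1$.

In type C the only nonzero entries of $M_1$ are $M_1(a,a+1)=-M_1(a+1,a)=1/y(a+1,a+2)$. So $E$ is skew-symmetric.

In type D the three middle factors of (1) give the sum of all alternating words in $z_nX$ and $z_{\bar n}X$. These products telescope, giving
$$M_0(a,b)+M_0(b,a)=\frac1{y_+(a)y_-(b)}+\frac1{y_-(a)y_+(b)}.$$
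The claim follows because $G_{\kappa-1}\cdots G_0\,y_\mp^{-1}=s_\pm$, which is the usual $2^{n-1}$-term formula for the half-spin characters [KS, CM]. ∎

### Diagrams

Fix a large integer $N$ and write $\infty=N+1$. Define a window $W$, a vertex set $\Gamma$, and extensions of subsets $A,B\subseteq W$ as follows.

| type | $W$ | $\Gamma$ | $(\hat A,\hat B)$ |
|---|---|---|---|
| C | $\{1,\dots,N\}$ | $\{1,\dots,N\}$ | $(A,B)$ |
| D | $\{2,\dots,N\}$ | $\{1,\dots,N,\infty\}$ | $(A\cup\{1\},\,B\cup\{\infty\})$ |

We assume $|W|\ge\kappa$. By choosing $c$ and $N$ we can place the sets (2) in $W$.

A **diagram** marks each vertex of $\Gamma$ as $\circ$, as $\times$, or as an *end*, and joins the ends in pairs by noncrossing *cups*. A cup is *outer* if it is not nested in another cup. Outer cups may carry a dot. We require:

- in type C, the number of $\times$'s plus the number of undotted cups is even;
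- in type D, this number is odd and $\infty$ is an end.

A **pair** $(P,Q)$ consists of two subsets of $\Gamma$ of equal size, with $\infty\in Q\setminus P$ in type D. A diagram $D$ is *compatible* with it if the $\times$'s are $P\cap Q$, the ends are $P\triangle Q$, and every cup joins $P$ to $Q$. In that case put
$$\langle D\mid P,Q\rangle=(-1)^{\#\{\text{dotted cups whose left end is in }Q\}}.$$
Otherwise put $\langle D\mid P,Q\rangle=0$. The *weight* of a diagram is its marking of the vertices.

**Theorem B.** *To each diagram $D$ is attached an element $L_D$, which is zero or a simple $q$-character. The nonzero $L_D$ of a given weight are distinct. For all $A,B\subseteq W$ of equal size,*
$$\det E_{A,B}=\sum_D\langle D\mid\hat A,\hat B\rangle\,L_D .$$

For example, the shape $(2,2,1)/(1)$ in type $C_2$ has $A=\{1,3\}$ and $B=\{2,4\}$. There are three compatible diagrams: two dotted cups, two nested cups, and two undotted cups side by side. They give simple modules of dimensions $14$, $11$ and $5$.

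### Pfaffians

Let $k,r\ge0$ and $I=\{1,\dots,k+r\}$. Let $B=\{b_1<\dots<b_r\}$ satisfy $d_0\le b_j-k-j\le\kappa$. Put $m=m_0\prod_j y(k+j,b_j)$, where:

- in type C, $k$ is even, $m_0=y(1,2)\,y(3,4)\cdots y(k-1,k)$, and $\Omega=E$;
- in type D, $m_0=y_-(k)\,y_+(k-1)\,y_-(k-2)\cdots$ with $k$ factors, and $\Omega(a,b)=s_+(a)s_-(b)-E(a,b)$.

The matrix $\Omega$ is skew-symmetric by Lemma 1.

**Theorem C.** *For even $k$,*
$$L(m)=(-1)^{r(r-1)/2}\operatorname{Pf}\begin{pmatrix}\Omega_{I,I}&E_{I,B}\\-E_{I,B}^{T}&0\end{pmatrix}.$$
*For odd $k$ in type D, the same formula holds after adding a first row with entries $s_-(a)$ in the columns $a\in I$ of the first block and zeros elsewhere, together with the corresponding skew-symmetric first column.*

By the classification in [C, CP], these modules include all minimal affinizations of type C. They also include all those of type D whose highest weight vanishes on one of the spin nodes. Both statements are up to spectral shift, the reflection $u\mapsto-u$, and the diagram automorphism.

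## 3. The canonical basis of a middle exterior power

Let $\mathbb C^{2N}$ have basis $v_i,v_{\bar i}$ ($1\le i\le N$), with the symmetric form pairing $v_i$ and $v_{\bar i}$. Take as lowering Chevalley generators of $\mathfrak{so}_{2N}$
$$F_i:\ v_i\mapsto v_{i+1},\ \ v_{\overline{i+1}}\mapsto-v_{\bar i}\quad(1\le i<N),\qquad F_0:\ v_{\bar1}\mapsto v_2,\ \ v_{\bar2}\mapsto-v_1.$$
In type D add two vectors $v_\infty,v_{\bar\infty}$ with trivial action.

For tuples $P,Q$ of equal length, let $v_{P,Q}$ be obtained from $\bigwedge_{a\in\Gamma}v_{\bar a}$ by replacing each $v_{\bar p_j}$ with $v_{q_j}$. It is alternating in $P$ and in $Q$. Sets are read in increasing order. For a diagram $D$ put
$$w_D=\sum_{(P,Q)}\langle D\mid P,Q\rangle\,v_{P,Q}.$$

Let $D_0$ be the diagram with only $\circ$'s in type C, and the diagram with one undotted cup $(1,\infty)$ and otherwise $\circ$'s in type D. Then $w_{D_0}$ is a highest weight vector, of weight $\Lambda=2\varpi_0$ or $\Lambda=\varpi_0+\varpi_1$ respectively. It generates a simple module $V(\Lambda)$ of dimension $\frac12\binom{2N}{N}$ or $\binom{2N}{N-1}$.

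**Proposition 2.** *The vectors $w_D$ form the canonical basis of $V(\Lambda)$.*

Lecouvey [Le] gave an algorithm for this basis, and related diagrams appear in [LS, LP]. We prove the form we need.

*Proof.* Consider the following moves on diagrams, where $\bullet$ denotes an end that carries its cup along. The moves for $F_i$ with $i\ge1$ act on the vertices $(i,i+1)$. Those for $F_0$ act on $(1,2)$.

| operator | moves |
|---|---|
| $F_i$ | $\times\circ\to$ undotted cup; $\ \bullet\circ\to\circ\bullet$; $\ \times\bullet\to\bullet\times$ |
| $F_i^{(2)}$ | $\times\circ\to\circ\times$ |
| $F_0$ | $\circ\circ\to$ dotted cup; $\ \bullet\circ\to\times\bullet$; $\ \circ\bullet\to\bullet\times$ |
| $F_0^{(2)}$ | $\circ\circ\to\times\times$ |

In the last two moves for $F_0$, the end is the left end of an outer cup, and the move also toggles the dot on that cup. All moves preserve the parity condition.

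*Step 1: every diagram is reached from $D_0$.* Each move lowers the $\mathfrak{so}_{2N}$-weight of $w_D$, so it suffices to consider a diagram in which no move can be undone. From left to right, its vertices $1,\dots,N$ are then $\times$'s, followed by ends, followed by $\circ$'s.

It has no undotted cup within $\{1,\dots,N\}$, since an innermost one would join neighbours. So its cups are dotted cups between neighbours, followed in type D by the cup to $\infty$. The vertices $(1,2)$ are not $\times\times$, $\times\bullet$, or a dotted cup. With the parity condition, this leaves only $D_0$.

*Step 2: each move $D\to D'$ sends $w_D$ to $w_{D'}$.* For $i\ge1$ we have $F_iv_{P,Q}=v_{P^+,Q}+v_{P,Q^+}$, where $+$ replaces $i$ by $i+1$ and impossible terms are zero. This gives the moves for $F_i$ and $F_i^{(2)}$.

For $F_0$ we have
$$F_0v_{P,Q}=v_{(1,P),(2,Q)}-v_{(2,P),(1,Q)}.$$
On $\circ\circ$ this creates a dotted cup, and $F_0^{(2)}v_{P,Q}=v_{(1,2,P),(1,2,Q)}$. On $\bullet\circ$ and $\circ\bullet$, the new end lies in the same set as the old one. The sign is $+$ if that set is $P$ and $-$ if it is $Q$, which toggles the dot.

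Hence $w_D=F_Dw_{D_0}$, where $F_D$ is the product of divided powers along any sequence of moves from $D_0$ to $D$.

*Step 3: these monomials give canonical basis vectors.* Work over $U_t(\mathfrak{so}_{2N})$, with coproduct $F\mapsto F\otimes1+K\otimes F$. The sum of the two half-spin modules has basis $|S\rangle$, $S\subseteq\{1,\dots,N\}$. Where possible, $F_i$ replaces $i$ by $i+1$ and $F_0$ adds $\{1,2\}$, with coefficient $1$. Define
$$\tau_D=\sum t^{\#\{\text{cups with right end in }T\}}\;|S\rangle\otimes|T\rangle .$$
In the sum, each $\times$ lies in both $S$ and $T$, each $\circ$ in neither, and each end in exactly one. The two ends of a cup lie in the same set if it is dotted and in different sets otherwise. In type D, $\infty$ is always assigned to $S$ and then erased.

The vector $\tau_{D_0}$ is the tensor product of the highest weight vectors, so it generates $V(\Lambda)$. Each move sends $\tau_D$ to $\tau_{D'}$. Indeed, for the relevant $\mathfrak{sl}_2$, either one tensor factor is trivial, or both are highest weight vectors and
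$$F(+\otimes+)=(-\otimes+)+t\,(+\otimes-),\qquad F^{(2)}(+\otimes+)=-\otimes-.$$

Thus $\tau_D=F_D\tau_{D_0}$ is integral and bar-invariant in $V(\Lambda)$. Modulo $t$ it is a single basis tensor. The crystal basis of $V(\Lambda)$ is induced from that of the tensor product, so $\tau_D$ is a canonical basis vector by Kashiwara's characterization [Ka]. The support of $\tau_D$ determines $D$, so these vectors are distinct.

*Step 4: counting.* On $2k$ given ends there are $\binom{2k}{k}$ ways to draw cups and dots: reflect the dotted excursions of a Dyck path. Half of all configurations satisfy the parity condition. So the number of diagrams is $\frac12\binom{2N}{N}$ in type C and $\binom{2N}{N-1}$ in type D. This equals $\dim V(\Lambda)$. Setting $t=1$ completes the proof. ∎

Let $U$ be the unipotent group whose Lie algebra $\mathfrak n$ is generated by the $F_i$. Let $\mathbf B^*$ be the dual canonical basis of $\mathbb C[U]$. For $g\in U$, let $p_{P,Q}(g)$ be the coefficient of $v_{P,Q}$ in $gw_{D_0}$.

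The canonical basis elements of $U(\mathfrak n)$ that do not kill $w_{D_0}$ map bijectively to the vectors $w_D$. Let $\theta_D\in\mathbf B^*$ be the corresponding dual elements. Proposition 2 then says
$$p_{P,Q}=\sum_D\langle D\mid P,Q\rangle\,\theta_D.\tag{3}$$

## 4. Proof of Theorem B

For $g\in U$, the isotropic subspace $g\cdot\operatorname{span}(v_{\bar a}:a\in W)$ has a unique basis of the form
$$v_{\bar a}+\sum_{b\in W}x(a,b)v_b\quad\text{(type C)},$$
$$v_{\bar a}-x_+(a)v_1-x_-(a)v_{\bar1}-\sum_{b\in W}x(a,b)v_b\quad\text{(type D)}.$$
Isotropy says exactly that $x$ and $x_\pm$ satisfy the identities of Lemma 1.

The functions $x(a,b)$ with $a<b$, together with the $x_\pm(a)$ in type D, freely generate the ring $\mathcal P$ of functions on $U$ modulo the stabilizer of the subspace. So Lemma 1 gives a ring homomorphism $\Phi$ on $\mathcal P$ with
$$\Phi(x(a,b))=E(a,b)\ \text{ for all }a,b\in W,\qquad\Phi(x_\pm(a))=s_\pm(a).$$

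The wedge of the displayed basis is $g\bigwedge_{a\in W}v_{\bar a}$. Expanding it gives
$$p_{\hat A,\hat B}=\det x_{A,B}.\tag{4}$$
In type D, the sign in $\det(-x_{A,B})$ cancels the sign of moving $\infty$ past $B$. In that type we also have $x_-(a)=p_{\{a\},\{\infty\}}$ and $x_+(a)=p_{\{1,a\},\{1,\infty\}}$.

Each $\theta_D$ is a linear combination of the $p_{P,Q}$, so it lies in $\mathcal P$. We grade $\mathbb C[U]$ by $\deg F_0=\varepsilon_1+\varepsilon_2$ and $\deg F_i=\varepsilon_{i+1}-\varepsilon_i$. Then $\deg x(a,b)=\varepsilon_a+\varepsilon_b$ and $\deg x_\pm(a)=\varepsilon_a\pm\varepsilon_1$.

Let $\tilde{\mathfrak g}$ be of type $C_{N-1}$ or $D_N$, so that its constant is $\tilde\kappa=|W|$. Let $\tilde\Phi$ be the map $\Phi$ for $\tilde{\mathfrak g}$. We use two known results.

**Fact 1** (Hernandez–Leclerc [HL] in type D; Kashiwara–Oh [KO, §6] in type C; see [FHOO, §§8–9] for both). *Each Q-datum for $\tilde{\mathfrak g}$ defines a monoidal category of modules over its quantum affine algebra, whose complexified Grothendieck ring is isomorphic to $\mathbb C[U]$. Simple modules correspond to $\mathbf B^*$. Fundamental modules correspond to the dual root vectors of a reduced word adapted to the datum.*

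We use the linearly oriented datum. Its adapted word begins with
$$(0,2,3,\dots,N-1)(1,2,\dots,N-2)(0,2,\dots,N-3)\cdots\quad\text{(type C)},$$
$$(0,1,2,\dots,N-1)(0,1,\dots,N-2)\cdots(0,1)\quad\text{(type D)}.$$
Number these $N-1$ brackets by $a=\min W,\ \min W+1,\dots$. Bracket $a$ has the roots $\varepsilon_a+\varepsilon_b$ for $a<b\le N$, preceded in type D by $\varepsilon_a\pm\varepsilon_1$. The corresponding fundamental modules have highest monomials $y(a,b)$ and $y_\pm(a)$. These are exactly the roots outside the stabilizer, so their dual root vectors generate $\mathcal P$; see [GLS, §8].

Two choices of convention do not affect this description. Reversing spectral parameters is an automorphism of the Grothendieck ring that permutes simple classes [C; H, §4]. Exchanging left and right on $U$ is given by the anti-automorphism fixing the $F_i$, which preserves $\mathbf B^*$.

**Fact 2** (restriction to a subdiagram; see [FQ, §3]). *Let $J$ be a Dynkin subdiagram. Keep the terms of $L(m)$ whose weights differ from that of $m$ only by simple roots in $J$, and set $Y_{i,u}=1$ for $i\notin J$. The result is $L(\bar m)$ for the subdiagram, where $\bar m$ is the image of $m$.*

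**Proposition 3.** *Let $\theta\in\mathbf B^*\cap\mathcal P$.*

1. *$\tilde\Phi(\theta)=L(m)$ for a monomial $m$ in the $y(a,b)$ and $y_\pm(a)$, and $m$ determines $\theta$.*
2. *If $m$ contains a variable $y(a,b)$ with $b-a>\kappa$, then $\Phi(\theta)=0$. Otherwise $\Phi(\theta)=L(\bar m)$, where $\bar m$ is the same product formed with the variables $y$ of $\mathfrak g$.*
3. *Distinct elements $\theta$ of the same degree cannot have the same nonzero image under $\Phi$.*

*Proof.* (1) It suffices to show that our generators of $\mathcal P$ are the dual root vectors, since then $\tilde\Phi$ agrees with the isomorphism of Fact 1.

For each generator, (3) has one term, with sign $+$. So each generator belongs to $\mathbf B^*$. The corresponding graded piece of $\mathcal P$ is one-dimensional, except in degree $\varepsilon_a+\varepsilon_b$ in type D.

In that case it contains three elements of $\mathbf B^*$. One is the root vector, and the other two have Lusztig data $\{\varepsilon_a\pm\varepsilon_1,\ \varepsilon_b\mp\varepsilon_1\}$. The automorphism $\sigma$ exchanging $v_1$ and $v_{\bar1}$ exchanges $F_0$ and $F_1$, and preserves the word up to commutation. It therefore fixes the root vector and swaps the other two elements. Since it fixes $x(a,b)$, this generator is the root vector.

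(2) Let $\nu=\tilde\kappa-\kappa$; we may assume $\nu>0$. The diagram of $\mathfrak g$ is obtained from that of $\tilde{\mathfrak g}$ by deleting nodes $1,\dots,\nu$. For a monomial, let $\delta$ be the sum of the coefficients of $\alpha_1,\dots,\alpha_\nu$ in its weight. Put $\gamma=\nu(\nu+1)/2$. Then
$$\delta(y(a,b))=\sum_{i=1}^{\nu}\min(i,\tilde\kappa+a-b)\le\gamma,\qquad\delta(y_\pm(a))=\gamma/2,$$
and the first inequality is an equality exactly when $b-a\le\kappa$.

Give $x(a,b)$ size $1$ and $x_\pm(a)$ size $1/2$. For $f\in\mathcal P$ of size $\ell$, keep the terms of $\tilde\Phi(f)$ with $\delta=\gamma\ell$, and set the variables at the deleted nodes equal to $1$. This operation is multiplicative, because $\gamma\ell$ is an upper bound for $\delta$.

By Fact 2 it sends $x(a,b)$, for $a<b$, to $L(y(a,b))$, $1$ or $0$, according as $b-a$ is less than, equal to, or greater than $\kappa$. It sends $x_\pm$ to $s_\pm$. So the operation is $\Phi$. Applying Fact 2 to $L(m)$ proves (2).

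(3) Passing from $m$ to $\bar m$ forgets only the variables $y(a,a+\kappa)$. Their degrees $\varepsilon_a+\varepsilon_{a+\kappa}$ are linearly independent. So $\bar m$ and $\deg\theta$ determine $m$. ∎

Put $L_D=\Phi(\theta_D)$. Theorem B follows from (3), (4) and Proposition 3. ∎

## 5. Proof of Theorem A

Associate a path to two sets $P,Q$ by reading $P\triangle Q$ from left to right, stepping up at elements of $P$ and down at elements of $Q$.

### Positivity

By (2), the hypothesis of part 1 says $a_j\le b_j$ in type C and $a_j\le b_{j+1}$ in type D. In both cases, the path of $(\hat A,\hat B)$ never goes below zero.

In a compatible diagram, the ends to the left of an outer cup are matched among themselves. So that cup starts at level zero, and its left end lies in $\hat A$. Every sign in Theorem B is therefore $+$.

Now let the depth be at most $n$. Write weights in the standard coordinates, so that $z_i$ has the $i$-th unit vector as weight. The terms of $\chi_{\lambda/\mu}$ with the largest coordinate sum are obtained by omitting all barred variables from (1). By the Gessel–Viennot lemma, they form the sum over semistandard tableaux of shape $\lambda/\mu$ with entries at most $n$; see [NN1, §3].

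The tableau $(i,j)\mapsto i-\mu'_j$ has the unique highest weight among these. Its monomial therefore has maximal weight in $\chi_{\lambda/\mu}$, and so is the highest monomial of a summand. This proves part 1.

### The diagram of V(λ/μ)

For subsets $A,B\subseteq W$ of size $r$, call $(A,B)$ *standard* if $b_j-a_j\ge d_0$ for all $j$. Call it *admissible* if $b_j-a_j\le\kappa$ for all $j$.

Admissible pairs are those that come from skew shapes through (2). For such pairs, standardness is the depth condition of part 2, and then $V(\lambda/\mu)$ has highest monomial
$$m(A,B)=\prod_jy(a_j,b_j).$$
If $b_j-a_j>\kappa$, then $E(a_i,b_l)=0$ whenever $i\le j\le l$. Hence
$$\det E_{A,B}=0\quad\text{if }(A,B)\text{ is not admissible}.\tag{5}$$

For standard $(A,B)$, define $D(A,B)$ by matching $\hat A\setminus\hat B$ with $\hat B\setminus\hat A$ as opening and closing parentheses. The dots are placed as follows.

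- In type D the only outer cup is $(1,\infty)$, and parity determines its dot.
- In type C every $\times$ lies within a cup. Call the set of $j$ with $a_j$ in the closed span of an outer cup a *block*. Dot that cup when its block has odd size.

Conversely, let $D$ be any diagram compatible with $(\hat A,\hat B)$, where $(A,B)$ is standard. In type D it contains the cup $(1,\infty)$, since the extended path returns to zero only at its end. Let $A_D$ consist of the $\times$'s and the left ends in $W$, and $B_D$ of the $\times$'s and the right ends in $W$.

The path of $(A_D,B_D)$ counts the cups within $W$ passing over each point, so it lies weakly above the path of $(A,B)$. With the $\times$'s and ends fixed, raising the path weakly decreases every $a_j$ and weakly increases every $b_j$. In particular, $(A_D,B_D)$ is standard.

We also use the *height* of a monomial of weight $(\gamma_1,\dots,\gamma_n)$, defined as
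$$\sum_{i\le\min(n,\kappa)}(2\kappa-2i+1)\gamma_i.$$
It is positive on simple roots, and $y(a,b)$ has height $\kappa^2-(b-a)^2$. If a virtual character has a unique monomial $m$ of greatest height, then the coefficient of $m$ is the multiplicity of $L(m)$.

**Lemma 4.** *If $(A,B)$ is standard and admissible, then $L_{D(A,B)}=L(m(A,B))$.*

*Proof.* By Proposition 3 we may assume $\mathfrak g=\tilde{\mathfrak g}$, so that all pairs in $W$ are admissible. We use downward induction on $\sum(b_j-a_j)$. By part 1 there is a compatible diagram $D$ with $L_D=L(m(A,B))$.

We claim that $D=D(A_D,B_D)$. This is automatic in type D.

In type C, interchange $a_j$ and $b_j$ for all $j$ in one block, obtaining $(A',B')$. By the rearrangement inequality, $\sum_j(b'_{\pi(j)}-a'_j)^2$ is uniquely minimized by the identity permutation. So $m(A,B)$ is the unique monomial of greatest height in $\det E_{A',B'}$. By skew-symmetry its coefficient is $(-1)^{\text{block size}}$. Theorem B gives
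$$\langle D\mid A',B'\rangle=(-1)^{\text{block size}}.$$
Thus no cup of $D$ joins different blocks. The path does not return to zero inside a block, so each block has one outer cup. The sign shows that this cup is dotted exactly when the block has odd size. This proves the claim.

If $(A_D,B_D)\ne(A,B)$, induction gives $L_D=L(m(A_D,B_D))\ne L(m(A,B))$, a contradiction. ∎

### Irreducibility

Let $(A,B)$ be standard and admissible. An *exchange* takes $b\in B\setminus A$ and $a\in A\setminus B$ with $b<a$, and swaps them between the two sets. It raises the path by $2$ between $b$ and $a$.

Under (2), an exchange adds to $\mu$ a border strip with contents $b-c,\dots,a-c-1$. It removes from $\lambda$ a border strip with these contents decreased by $\kappa$. Admissibility of the new pair says $\mu^+\subseteq\lambda^-$. So $\lambda/\mu$ is resonant exactly when some exchange is admissible.

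*Suppose some exchange is admissible.* Between its $b$ and $a$ the path has a valley, that is, a down step immediately followed by an up step. The exchange at that valley raises the path by no more, so it is also admissible. Call the resulting pair $(A',B')$.

The diagram $D(A',B')$ joins the two exchanged ends, so it is compatible with $(\hat A,\hat B)$. By Lemma 4 it gives a second nonzero summand of $\chi_{\lambda/\mu}$.

*Suppose no exchange is admissible.* Let $D$ be compatible with $(\hat A,\hat B)$, with $L_D\ne0$. The nonzero terms in Theorem B are linearly independent, so $\det E_{A_D,B_D}\ne0$. By (5), $(A_D,B_D)$ is admissible.

If its path differed from that of $(A,B)$, choose a lowest point of the latter at which they differ. That point is a valley. The exchange there stays weakly below the path of $(A_D,B_D)$, so it is admissible, a contradiction. Hence $D$ has the same cups as $D(A,B)$. In type D this proves $D=D(A,B)$.

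In type C it remains to determine the dots. Let $j<r$ be the last index of a block. The exchange of $b_j$ and $a_{j+1}$ is not admissible, so
$$a_{j+1}-a_j>\kappa\quad\text{or}\quad b_{j+1}-b_j>\kappa.$$
In either case $b_{j+1}-a_j>\kappa$. Let $(A',B')$ be obtained by interchanging $a_i$ and $b_i$ for all $i\le j$.

Since $E(a,b)=0$ for $|a-b|>\kappa$, both $E_{A,B}$ and $E_{A',B'}$ are block triangular. Skew-symmetry then gives $\det E_{A',B'}=(-1)^j\det E_{A,B}$. Comparing coefficients of $L_D$, the number of dots on the blocks up to $j$ is congruent to $j$ modulo $2$. For $j=r$, the same congruence is the parity condition on diagrams. These congruences force $D=D(A,B)$.

By Lemma 4, $\chi_{\lambda/\mu}=L(m(A,B))$. This proves part 2.

Finally, suppose $\mu=\emptyset$. A border strip $\mu^+$ contains content $0$. Resonance would require a box of content $-\kappa$ in $\lambda$, and hence more than $\kappa$ rows. The depth bound excludes this, so part 3 follows from parts 1 and 2. ∎

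## 6. Proof of Theorem C

Choose $N$ large, and in type D translate all indices by $1$ so that they lie in $W$. This is harmless, by spectral shift and the diagram automorphism. Let $\Pi\in\mathcal P$ be the expression in Theorem C with $x,x_\pm$ in place of $E,s_\pm$.

We show that $\Pi\in\pm\mathbf B^*$ and then identify its highest monomial. If $k=0$, the set $I$ is an interval, so the path of $(I,B)$ has no valley and §5 gives the result. Assume $k>0$.

**Step 1: an alternating sum of Plücker coordinates.** Let $k=2h$. Write $(\hat I,\hat B)$ for the extended sets, so that $|\hat I|=|\hat B|+2h$. Put
$$f=\sum_{J\subseteq\hat I,\ |J|=h}\operatorname{sgn}(J,\hat I\setminus J)\;p_{\hat I\setminus J,\,(J,\hat B)},$$
where $\operatorname{sgn}$ is the sign of the shuffle. Expand $f$ using (3).

Every diagram that occurs has $\times$'s at $\hat I\cap\hat B$ and ends at $\hat I\triangle\hat B$. It has no cup within $\hat B\setminus\hat I$, so it has exactly $h$ cups within $\hat I$. The contributing sets $J$ choose one end of each of these $h$ cups.

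Switching one choice is a transposition, so it changes the sign. Sorting the two tuples adds no further sign, because the cup encloses an even number of ends and each enclosed $\times$ is counted twice. So the contributions cancel unless all $h$ cups are dotted. In that case they sum to $\pm2^h$.

Dotted cups are outer, and $\hat B\setminus\hat I$ lies to the right of $\hat I$. So these $h$ cups join the first $2h$ ends in consecutive pairs. The remaining cups are nested, and parity determines the last dot. Hence $f=\pm2^h\theta_D$ for a single diagram $D$.

**Step 2: this sum is the Pfaffian.** Take anticommuting variables $\xi_a$ for $a\in I$, and put
$$\omega=\sum_{a,b\in I}x(a,b)\xi_a\xi_b,\qquad\eta=\prod_{b\in B}\Big(\sum_{a\in I}x(a,b)\xi_a\Big),\qquad\omega_0=\sum_{a<b}\Omega(a,b)\xi_a\xi_b.$$
Here $\Omega$ is formed from $x$ and $x_\pm$. Write $[\,\cdot\,]$ for the coefficient of $\prod_{a\in I}\xi_a$. The definition of the Pfaffian gives $\Pi=\pm[\omega_0^h\eta]/h!$.

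In type C, expanding the power of $\omega$ gives $f=\pm[\omega^h\eta]/h!$. Since $\omega=2\omega_0$, we get $f=\pm2^h\Pi$.

In type D, the terms of $f$ with $1\notin J$ sum to $\pm[\omega^h\eta]/h!$. The terms with $1\in J$ are, up to a common sign, the corresponding signed minors with two extra columns $x_+$ and $x_-$. They sum to $\pm[\zeta\omega^{h-1}\eta]/(h-1)!$, where
$$\zeta=\Big(\sum_ax_+(a)\xi_a\Big)\Big(\sum_ax_-(a)\xi_a\Big).$$
As $\zeta^2=0$, we obtain $f=\pm[(\omega\pm\zeta)^h\eta]/h!$. Isotropy gives $\omega-\zeta=-2\omega_0$, and $\sigma$ exchanges $\omega-\zeta$ with $\omega+\zeta$. So $f$ is $\pm2^h\Pi$ or $\pm2^h\sigma(\Pi)$.

Since $\sigma$ permutes $\mathbf B^*$, we have $\Pi\in\pm\mathbf B^*$ in both types.

**Step 3: odd $k$ in type D.** Differentiating left translation along $F_0$ gives the derivation $\partial=\partial/\partial x_+(2)$ of $\mathcal P$. The highest nonvanishing divided power of this derivation sends an element of $\mathbf B^*$ to an element of $\mathbf B^*$ [Ka].

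The Pfaffian for $k+1$ has degree one in $x_+(2)$, which occurs only in its first row and column. Applying $\partial$ replaces that row by the entries $x_-(a)$, $a>2$, in the first block and zeros elsewhere. The result is the bordered Pfaffian for $k$, with translated indices. So it too lies in $\pm\mathbf B^*$.

**Step 4: the highest monomial.** By Proposition 3 we may take $\mathfrak g=\tilde{\mathfrak g}$. Return to the indices of the theorem. A term of the Pfaffian pairs each $b_j$ with some $i_j\in I$, and matches the remaining indices among themselves.

The factor $E(i,b)$ has height at most $\kappa^2-\varphi(b-i)$, where $\varphi(d)=d^2$ in type C and $\varphi(d)=\max(d,0)^2$ in type D. By convexity, sorting the $i_j$ does not increase $\sum\varphi(b_j-i_j)$. The sorted indices satisfy $i_j\le k+j\le b_j$. So the minimum is attained at $i_j=k+j$. Any other set of indices gives a strictly larger sum. So does any adjacent transposition of this choice, and hence any nontrivial permutation. The minimizer is therefore unique.

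In type C, the unique matching of $\{1,\dots,k\}$ of greatest height is $(1,2),(3,4),\dots$, and it contributes $m_0$.

In type D, every $\Omega(a,b)$ with $a<b$ has leading term $y_+(a)y_-(b)$, of height $\kappa^2$. The elementary identity
$$\operatorname{Pf}(\alpha_a\beta_b)_{a<b}=\alpha_1\beta_2\alpha_3\beta_4\cdots$$
again gives $m_0$. For odd $k$, apply it with $\alpha=1$ at the added index.

The pairs $(k+j,b_j)$ have $r(r-1)/2$ crossings, which cancels the prefactor. So $m$ is the unique monomial of greatest height in $\tilde\Phi(\Pi)$, and its coefficient is $+1$. It follows that $\Pi\in\mathbf B^*$ and $\tilde\Phi(\Pi)=L(m)$. Proposition 3(2) gives the formula for $\mathfrak g$. ∎
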